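\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sb}{\mathcal S_{\mathrm b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\off}{off}
\allowdisplaybreaks

\title{Tightness and failure of the inner bound for\\ distributed information-theoretic clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two encoders separately compress correlated i.i.d.\ sequences so as to maximize the mutual information between their outputs. We show that the single-letter inner bound for this problem, which goes back to Han, is not tight. For every $k$ there is a finite source for which even its $k$-letter extension is not tight. For the doubly symmetric binary source, in contrast, we prove matching converses. They give the entire achievable region when the correlation is below an absolute constant, and the high-rate part of the region for every correlation. It follows that the known outer bound is loose for every non-degenerate source of this kind.

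\medskip\noindent\emph{Keywords:} biclustering; testing against independence; information bottleneck; single-letter characterization.
\end{abstract}

\section{Introduction}

Suppose that two related data sets are summarized at different sites. A natural measure of how much of their relation survives is the mutual information between the summaries. Pichler, Piantanida and Matz~\cite{PPM} studied the tradeoff between this quantity and the two description rates for memoryless sources, under the name \emph{information-theoretic biclustering}.

They gave single-letter inner and outer bounds on the achievable region. The inner bound uses auxiliary variables that form a Markov chain $U-X-Y-V$, and the standard converse argument does not preserve this chain. In this paper we ask when the inner bound is the true region.

\subsection{Related work}

Biclustering is equivalent~\cite{PPM} to testing against independence with two rate-limited terminals~\cite{Han} and to a pattern recognition problem~\cite{WO}. The inner bound originates in~\cite{Han} and the outer bound in~\cite{WO}. With only one rate constraint the problem was solved by Ahlswede and Csisz\'ar~\cite{AC}.

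For the doubly symmetric binary source (DSBS), later work has evaluated the inner bound. Dikshtein, Ordentlich and Shamai~\cite{DOS} studied the one-letter optimization and found symmetric test channels to be optimal in the limit of weak correlation. Pichler~\cite{P26} recently proved a conjecture of~\cite{PPM}: for every crossover probability, symmetric test channels with time sharing exhaust the convexified inner bound. Together with a computation in~\cite{PPM}, this separates the two bounds. These results concern a single letter, so they do not locate the achievable region between the bounds.

Single-letter schemes are known to be suboptimal in other network problems, including distributed lossy compression~\cite{WKA,SP} and the broadcast channel~\cite{HLL}. The code in our counterexample is the correlated-sampling strategy behind Raz's counterexample to strong parallel repetition~\cite{Raz} and the `spherical cubes' of Kindler, O'Donnell, Rao and Wigderson~\cite{KORW}. Our converses condition on a variable that renders the sources independent, an idea taken from Wagner and Anantharam~\cite{WA}. As in~\cite{P26}, we describe test channels by posterior means.

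\subsection{Contributions}

\begin{itemize}
\item We show that the inner bound is not tight, and that no extension of it to a fixed number of letters is tight for all sources (Theorem~\ref{thm:cycle}).
\item We determine the whole achievable region of every sufficiently weakly correlated DSBS (Theorem~\ref{thm:weak}). The result is exact, with no error term.
\item For every DSBS, we determine the region when one rate is close to one bit and the other is bounded away from zero (Theorem~\ref{thm:high}).
\item We deduce that the outer bound is loose for every non-degenerate DSBS (Corollary~\ref{cor:outer}). This confirms the expectation in~\cite{PPM} that a better converse is needed.
\end{itemize}
We do not settle the DSBS for all correlations and all rates simultaneously.

\subsection{Notation and conventions}

Logarithms are natural, $h_2$ is the binary entropy function, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable. The letters $c,C$ denote positive constants that may change from line to line. Their permitted dependence is stated in each proof. For a square matrix $K$ we put $\off K=\sum_{i\ne j}K_{ij}^2$.

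\section{Problem statement}

Let $(X^n,Y^n)$ consist of $n$ independent copies of a pair $(X,Y)$ with finite alphabets.

\begin{definition}
The achievable region $\overline\cR$ is the closure of the set of triples $(\mu,R_1,R_2)$ for which there are $n$ and maps $f,g$, taking at most $e^{nR_1}$ and $e^{nR_2}$ values, with $I(f(X^n);g(Y^n))\ge n\mu$.
\end{definition}

An \emph{$n$-letter pair} is a pair of finitely valued random variables with $U-X^n-Y^n-V$. We always write $I_1=I(U;X^n)$ and $I_2=I(V;Y^n)$. Let $\cR_n$ be the set of triples with $nR_1\ge I_1$, $nR_2\ge I_2$ and $n\mu\le I(U;V)$ for some $n$-letter pair. By \cite[Sections~2 and~3]{PPM}, the region $\overline\cR$ is convex and
\begin{equation}\label{eq:multi}
\overline\cR=\overline{\textstyle\bigcup_n\cR_n}.
\end{equation}

\section{Bounds on the achievable region}

The \emph{inner bound} is $\conv\cR_1$. The \emph{outer bound} $\cR_{\mathrm o}$ consists of the triples with
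\[
R_1\ge I(U;X),\qquad R_2\ge I(V;Y),\qquad \mu\le I(U;X)+I(V;Y)-I(UV;XY)
\]
for some $U,V$ with $U-X-Y$ and $X-Y-V$.

\begin{theorem}\label{thm:cycle}
There are absolute constants $c,C>0$ such that the following holds for all large primes $m$. Let $X$ be uniform on $\mathbb Z_m$ and $Y=X+Z$, where $Z$ is uniform on $\{0,1\}$ and independent of $X$.
\begin{enumerate}
\item[(i)] For every $k$, all points of $\overline{\conv\cR_k}$ satisfy
\[
R_1+R_2-2\mu\ge\frac{c\log m}{k\,m\log\log m}\,(R_1+R_2).
\]
\item[(ii)] Some point of $\overline\cR$ with $R_1+R_2>0$ satisfies
\[
R_1+R_2-2\mu\le\frac{C\sqrt{\log m}}{m}\,(R_1+R_2).
\]
\end{enumerate}
In particular, for each $k$ we have $\overline{\conv\cR_k}\ne\overline\cR$ once $m$ is large enough.
\end{theorem}

The proof is in Appendix~\ref{app:cycle}. By the equivalences in~\cite{PPM}, Han's exponent for testing against independence is not optimal in general, and neither is the inner bound for pattern recognition.

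\section{Doubly symmetric binary source}

Let $X,Y$ be uniform signs with $\E[XY]=\rho$. For crossover probability $p$ we may take $\rho=|1-2p|$. The cases $\rho\in\{0,1\}$ are known~\cite{PPM}, so we assume $0<\rho<1$. Put
\[
\psi(x)=\log2-h_2\Big(\frac{1-\sqrt x}2\Big)=\sum_{j\ge1}\psi_jx^j,\qquad \psi_j=\frac1{2j(2j-1)}.
\]
Symmetric test channels with squared correlations $a,b$ give the triple $(\psi(\rho^2ab),\psi(a),\psi(b))$. The region they generate is called $\Sb$ in~\cite{PPM}. Thus $\conv\Sb=\{\mu\le M_\rho(R_1,R_2)\}\subseteq\overline\cR$, where
\begin{equation}\label{eq:M}
M_\rho(R_1,R_2)=\max\Big\{\int\psi(\rho^2ab)\,d\nu:\ \int\psi(a)\,d\nu\le R_1,\ \int\psi(b)\,d\nu\le R_2\Big\}
\end{equation}
and $\nu$ ranges over the probability measures on $[0,1]^2$.

\begin{theorem}\label{thm:weak}
There is an absolute constant $\rho_0>0$ such that $\overline\cR=\conv\Sb$ whenever $\rho\le\rho_0$.
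\end{theorem}

\begin{theorem}\label{thm:high}
For every $\rho\in(0,1)$ and $R_0>0$ there is $\eps>0$ with the following property. If $\min\{R_1,R_2\}\ge R_0$ and $\max\{R_1,R_2\}\ge\log2-\eps$, then $(\mu,R_1,R_2)\in\overline\cR$ if and only if $\mu\le M_\rho(R_1,R_2)$.
\end{theorem}

We work with supporting planes. For $\lambda_1,\lambda_2\ge0$ let $l_j=\lambda_j/\rho^2$ and
\begin{gather*}
\Gamma=\max_{a,b\in[0,1]}\big[\psi(\rho^2ab)-\lambda_1\psi(a)-\lambda_2\psi(b)\big]\ge0,\\
\Lambda(a,b)=\Gamma+\lambda_1\psi(a)+\lambda_2\psi(b)-\psi(\rho^2ab)\ge0.
\end{gather*}
Let $\mathsf H_n(\rho,\lambda)$ be the statement that every $n$-letter pair satisfies
\[
G:=I(U;V)-\lambda_1I_1-\lambda_2I_2-n\Gamma\le0.
\]
The statement $\mathsf H_0$ is trivial. If $\lambda_1\lambda_2=0$, then $\mathsf H_n$ follows from Mrs.\ Gerber's lemma~\cite{WZ}, which reads $I(U;Y^n)\le n\psi(\rho^2\psi^{-1}(I_1/n))$.

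Given $R_1,R_2>0$, Lagrange duality provides a \emph{supporting} $\lambda$, with $M_\rho(R_1,R_2)=\lambda_1R_1+\lambda_2R_2+\Gamma$. By~\eqref{eq:multi}, the converse at these rates follows once $\mathsf H_n(\rho,\lambda)$ holds for all $n$. If $\lambda_1,\lambda_2>0$, every optimal $\nu$ is carried by the zeros of $\Lambda$ and meets both constraints with equality.

For $\lambda_1,\lambda_2>0$, we call a zero $(a_*,b_*)\ne(0,0)$ of $\Lambda$ a \emph{contact point}. It cannot lie on an axis, and $\psi'(1)=\infty$, so it lies in $(0,1)^2$. With $w_*=\rho^2a_*b_*$, stationarity gives
\begin{equation}\label{eq:stat}
l_1\psi'(a_*)=b_*\psi'(w_*),\qquad l_2\psi'(b_*)=a_*\psi'(w_*).
\end{equation}
The following result, proved in Appendix~\ref{app:small}, treats planes with a small slope.

\begin{proposition}\label{pro:small}
Let $0<l_2\le l_1$ and let $(a_*,b_*)$ be a contact point. Then $\mathsf H_n(\rho,\lambda)$ holds for all $n$ in each of the following cases.
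\begin{enumerate}
\item[(a)] $\rho\le\bar\rho<1$, $a_*\ge\eps>0$ and $l_2\le l_0$, where $l_0>0$ depends only on $\bar\rho$ and $\eps$.
\item[(b)] $\rho\le\rho_1$ and $l_2\le l_0$, where $\rho_1,l_0>0$ are absolute constants.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Take a supporting $\lambda$. By symmetry and Mrs.\ Gerber's lemma we may assume $0<l_2\le l_1$. Both constraints in~\eqref{eq:M} are tight, so some contact point $(a,b)$ has $\psi(\max\{a,b\})\ge\log2-\eps$. Then~\eqref{eq:stat} gives $l_2\le\psi'(\rho^2)/\psi'(\max\{a,b\})$, which tends to $0$ with $\eps$. Likewise, some contact point has $\psi(a_*)\ge R_0$. Now apply Proposition~\ref{pro:small}(a).
\end{proof}

\begin{corollary}\label{cor:outer}
For every $\rho\in(0,1)$ we have $\overline\cR\ne\cR_{\mathrm o}$.
\end{corollary}

\begin{proof}
For small $\lambda_1=\lambda_2>0$ there is a contact point near $(1,1)$. By Proposition~\ref{pro:small}(a), $\mu\le\lambda_1R_1+\lambda_2R_2+\Gamma$ on $\overline\cR$. Consider signs $U,V$ with
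\[
P(u,v\mid x,y)=\tfrac14(1+\sqrt{a_*}\,ux)(1+\sqrt{b_*}\,vy)+\eps uv .
\]
They satisfy both short Markov chains, and $I(U;X)$ and $I(V;Y)$ do not depend on $\eps$. At $\eps=0$ the resulting point of $\cR_{\mathrm o}$ lies on the plane, and $\frac{d}{d\eps}I(UV;XY)=-4\operatorname{artanh}\sqrt{w_*}<0$. For small $\eps>0$ it therefore lies above the plane.
\end{proof}

For the remaining planes we use a spectral bound on the rate. It is proved in Appendix~\ref{app:matrix}, and Theorem~\ref{thm:weak} is deduced in Appendix~\ref{app:weak}.

\begin{lemma}\label{lem:matrix}
Let $X^n$ be uniform on $\{\pm1\}^n$ and let $K$ be the covariance matrix of $\E[X^n\mid U]$. Then
\[
I(U;X^n)\ge\tr\psi(K)+\tfrac16\off K .
\]
\end{lemma}

\section{Summary and discussion}

Neither of the two single-letter bounds describes the biclustering region in general. On a long cycle, coding over many letters beats the inner bound by making the disagreements between the encoders occur together. For the DSBS the inner bound is exact at weak correlation and at high rate. We conjecture that $\overline\cR=\conv\Sb$ for every $\rho$. The proof of Theorem~\ref{thm:weak} absorbs error terms of relative order $\rho$, so it does not reach that statement, and we have not computed a value for $\rho_0$.

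\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:cycle}}\label{app:cycle}

Constants in this subsection are absolute. Define the \emph{loss} of an $n$-letter pair as
\[
L=I_1+I_2-2I(U;V)=I(U;X^n\mid V)+I(V;Y^n\mid U).
\]
First consider a one-letter pair, and write $R=I(U;X)$ and $p_x=P_{U|X=x}$.

\begin{lemma}\label{lem:path}
Let $X_0,\dots,X_N$ be a random path in $\mathbb Z_m$ with increments in $\{0,1\}$, where $X_0$ is uniform and independent of the increments. Given the path, draw $U_t\sim p_{X_t}$ independently. Then $I(X_0^N;U_0^N)\le R+2NL$.
\end{lemma}

\begin{proof}
Let $W(u'|u)=\sum_vP_{V|U}(v|u)P_{U|V}(u'|v)$. Comparing the law of $U_0^N$ with the Markov chain with kernel $W$ gives
\[
I(X_0^N;U_0^N)\le R+\sum_{t<N}\E D\big(p_{X_{t+1}}\,\|\,W(\cdot|U_t)\big).
\]
Draw $V'\sim P_{V|Y=X_{t+1}}$. By data processing, the $t$th term is at most
\[
\E D(P_{V|Y=X_{t+1}}\|P_{V|U=U_t})+\E D(p_{X_{t+1}}\|P_{U|V=V'}).
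\]
The laws of $(X_t,X_{t+1})$ and of $(X_{t+1},X_{t+1})$ are both at most $2P_{XY}$ pointwise. The two expectations are therefore at most $2I(V;Y\mid U)$ and $2I(U;X\mid V)$.
\end{proof}

\begin{proof}[Proof of (i)]
We first show that every one-letter pair with $R>0$ satisfies
\begin{equation}\label{eq:one}
L\ge\frac{R\log m}{48\,m\log\log m}.
\end{equation}

Suppose $R\ge2\log\log m$. Let $N=\lceil me^{-R/2}\rceil\le2me^{-R/2}$, and choose a path with $X_N-X_0$ uniform on $\{0,\dots,N-1\}$. Then
\[
I(X_0X_N;U_0U_N)=2R-I(U_0;U_N)\ge2R-I(X_0;X_N)=2R-\log\frac mN\ge\frac{3R}2 .
\]
Lemma~\ref{lem:path} gives $L\ge Re^{R/2}/(8m)$, which implies~\eqref{eq:one}.

Suppose now $R<2\log\log m$, and let $J=\lceil1/R\rceil$. In its first $m$ steps, let the path move to a uniform point $\Theta$ independent of $X_0$. Then let it take $Jm$ unit steps, and let $O$ collect the outputs of these steps. Since $(X_0,U_0)$ is independent of $(\Theta,O)$, Lemma~\ref{lem:path} gives
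\begin{equation}\label{eq:loops}
2(J+1)mL\ge I(\Theta;O).
\end{equation}
Put $d(s)^2=\frac1m\sum_{x,u}\big(\sqrt{p_x(u)}-\sqrt{p_{x+s}(u)}\big)^2$ and $d_0=\max_sd(s)$. For two values of $\Theta$ that differ by $s$, the laws of $O$ have Bhattacharyya coefficient at most $e^{-Jmd(s)^2/2}$. Mutual information is at least the cutoff rate \cite[Section~5.6]{Gal}, so
\begin{equation}\label{eq:cutoff}
I(\Theta;O)\ge-\log\frac1m\sum_se^{-Jmd(s)^2/2}.
\end{equation}
We have $p_x\le mP_U$, and $y\log y-y+1\le(2+\log m)(\sqrt y-1)^2$ for $0\le y\le m$. With the convexity of the squared Hellinger distance, this gives $R\le(2+\log m)d_0^2$.

Let $j=\lfloor m^{1/3}\rfloor$ and $A=\{s:d(s)<d_0/j\}$. Since $d$ is subadditive, the $j$-fold sumset of $A$ is not all of $\mathbb Z_m$. By the Cauchy--Davenport theorem this sumset has at least $\min\{m,j(|A|-1)+1\}$ elements, so $|A|\le m/j+1$. The average in~\eqref{eq:cutoff} is thus at most
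\[
\frac1j+\frac1m+\exp\Big(-\frac{m^{1/3}}{2(2+\log m)}\Big)\le m^{-1/4}
\]
for large $m$. As $J+1\le3\max\{1,1/R\}$, \eqref{eq:loops} yields $L\ge\min\{R,1\}\log m/(24m)$. This proves~\eqref{eq:one}.

The pair $(-Y,-X)$ has the law of $(X,Y)$, so \eqref{eq:one} also holds with $R=I(V;Y)$. Hence $L\ge\delta(I_1+I_2)$ with $\delta=\log m/(96m\log\log m)$. A $k$-letter pair becomes a one-letter pair when we condition on all source pairs but the $i$th. Its loss therefore satisfies
\begin{align*}
L&\ge I(U;X_i\mid V,X_{-i},Y_{-i})+I(V;Y_i\mid U,X_{-i},Y_{-i})\\
&\ge\delta\big[I(U;X_i\mid X_{-i})+I(V;Y_i\mid Y_{-i})\big].
\end{align*}
The letters are independent, so $\sum_iI(U;X_i\mid X_{-i})\ge I_1$, and likewise for $V$. Summing over $i$ gives $2I(U;V)\le(1-\delta/k)(I_1+I_2)$. This linear inequality passes to $\overline{\conv\cR_k}$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $n=\lceil\log m\rceil$ and $w(x)=\prod_{i\le n}\sin^2(\pi x_i/m)$, which has mean $2^{-n}$ on $\mathbb Z_m^n$. Let $Q=(\Theta_j,\xi_j)_{j\ge1}$ be i.i.d.\ uniform on $\mathbb Z_m^n\times[0,1]$. Following~\cite{Raz,KORW}, let $f_Q(x)$ be the first $j$ with $\xi_j\le w(x-\Theta_j)$. Put $U=f_Q(X^n)$ and $V=f_Q(Y^n)$.

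If $y-x\in\{0,1\}^n$, the densities $2^nw(x-\cdot)$ and $2^nw(y-\cdot)$ have Bhattacharyya coefficient at least $\cos^n(\pi/m)$. Their total variation distance is then at most $\sqrt{1-\cos^{2n}(\pi/m)}\le\pi\sqrt n/m$. Considering the first index accepted by either encoder, we get
\[
\eps:=\Pr\{U\ne V\}\le2\pi\sqrt n/m .
\]
We have $\E[U\mid U\ne V]\le2^n/\eps$, and a positive integer variable with mean $y$ has entropy at most $1+\log y$. Thus
\[
H(U\mid V,Q)\le h_2(\eps)+\eps\big(1+\log(2^n/\eps)\big)\le Cn^{3/2}/m .
\]
The difference $X^n-\Theta_U$ is independent of $X^n$ and has i.i.d.\ coordinates with density $1-\cos(2\pi x/m)$. Pinsker's inequality gives $H(U\mid Q)\ge I(\Theta_U;X^n)\ge n/8$. The same bounds hold with $U$ and $V$ exchanged. So, for a suitable $C$, some realization of $Q$ gives an $n$-letter pair with $L<(C\sqrt n/m)(I_1+I_2)$. Now use~\eqref{eq:multi}.
\end{proof}

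\subsection{Preliminaries on the binary source}

Put $\theta(x)=2x\psi'(x)$ and $\kappa(x)=\psi(x)/(x\psi'(x))$. The power series gives
\begin{equation}\label{eq:series}
\psi''(x)\ge\frac1{6(1-x)},\qquad \psi'(x)\le\frac12+\frac14\log\frac1{1-x},\qquad 1\ge\kappa(x)\ge\frac1{2\psi'(x)}\ge1-x .
\end{equation}
At a contact point, \eqref{eq:stat} implies
\begin{equation}\label{eq:kappa}
\lambda_1\theta(a_*)=\lambda_2\theta(b_*)=\theta(w_*),\qquad 0\le\Gamma=\tfrac12\theta(w_*)\big[\kappa(w_*)-\kappa(a_*)-\kappa(b_*)\big].
\end{equation}

\begin{lemma}\label{lem:breg}
Let $B(x,y)=\psi(x)-\psi(y)-\psi'(y)(x-y)$. For $x\in[0,1]$ and $y,v\in(0,1)$,
\[
B(x,y)\ge\frac{\psi'(y)}6(x-y)^2,\qquad B(x,y)\ge\frac{(x-y)^2}{12(2-x-y)},\qquad B(vx,vy)\le v^2\frac{\psi'(vy)}{\psi'(y)}B(x,y).
\]
\end{lemma}

\begin{proof}
The second bound follows from~\eqref{eq:series}. Expanding termwise,
\[
B(x,y)=(x-y)^2\sum_{j\ge1}j\psi_jy^{j-1}\omega_j,\qquad \omega_j=\frac{\psi_{j+1}}{\psi_j}\sum_{k=0}^{j-1}\Big(1-\frac kj\Big)\Big(\frac xy\Big)^k .
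\]
The numbers $\omega_j$ increase from $\omega_1=1/6$, which gives the first bound. They depend only on $x/y$. The third bound is therefore Chebyshev's sum inequality for $\omega_j$ and the decreasing sequence $v^{j-1}$, with weights $j\psi_jy^{j-1}$.
\end{proof}

Fix an $n$-letter pair and a coordinate $i$. Write $X,Y$ for $X_i,Y_i$ and $S,T$ for the remaining coordinates of $X^n,Y^n$. Define
\begin{gather*}
r=\E[X\mid U],\qquad t=\E[X\mid U,S],\qquad a=\E r^2,\\
\Pi=I(X;S\mid U)=\E\psi(t^2)-\E\psi(r^2),
\end{gather*}
and define $s,t',b,\Pi'$ in the same way from $V,Y,T$. Pinsker's inequality gives $\|t-r\|_2^2\le2\Pi$. Let $\partial_iI$ be the derivative of $I(U;V)$ with respect to the correlation of the $i$th letter, with the two channels fixed. A tilde on $P$, $\E$ or $I$ refers to the law in which that correlation is $1$.

\begin{lemma}\label{lem:step}
If $\mathsf H_{n-1}(\rho,\lambda)$ holds, then
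\begin{align}
G&\le\E\log(1+\rho rs)-\lambda_1[\E\psi(r^2)+(1-\rho)\Pi]-\lambda_2[\E\psi(s^2)+(1-\rho)\Pi']-\Gamma,\label{eq:s1}\\
G&\le\E\psi(\rho^2r^2)-I(U;Y\mid V)-\lambda_1[\E\psi(r^2)+(1-\rho^2)\Pi]-\lambda_2\psi(b)-\Gamma,\label{eq:s2}\\
G&\le\tilde\E\log(1+\rho rs)+(1-\rho)\E\frac{rs}{1+\rho rs}-\psi(\rho^2ab)-(1-\rho)\partial_iI.\label{eq:s3}
\end{align}
\end{lemma}

\begin{proof}
Generate $W$ from $(X,Y)$ so that $X-W-Y$. Given $W$, the pair $(U,V)$ is an $(n-1)$-letter pair for $(S,T)$, so
\begin{equation}\label{eq:ind}
I(U;V\mid W)\le\lambda_1I(U;S\mid W)+\lambda_2I(V;T\mid W)+(n-1)\Gamma .
\end{equation}

For~\eqref{eq:s1}, let $W=X=Y$ with probability $\rho$. Otherwise let $W=0$ and let $X,Y$ be independent. Then $I(U;S\mid W)=I_1-\E\psi(r^2)-(1-\rho)\Pi$ and $P(u|w)=P(u)(1+rw)$, and similarly for $V$. Moreover,
\[
I(U;V)-I(U;V\mid W)=\E\log\frac{P(U,V)(1+rW)(1+sW)}{P(U,V\mid W)}\le\E\log(1+\rho rs).
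\]
The last step is Jensen's inequality, since $\sum_wP(w)(1+rw)(1+sw)=1+\rho rs$.

For~\eqref{eq:s2}, take $W=Y$. Then $I(U;V)-I(U;V\mid Y)=\E\psi(\rho^2r^2)-I(U;Y\mid V)$ and $I(V;T\mid Y)\le I_2-\psi(b)$. Also
\[
I(U;S\mid Y)=I_1-\E\psi(r^2)-\Pi+\E[\psi(\rho^2t^2)-\psi(\rho^2r^2)].
\]
The last term is at most $\rho^2\Pi$, because $\E t^{2j}\ge\E r^{2j}$ for every $j$.

For~\eqref{eq:s3}, note that $P(u,v)$ is affine in the $i$th correlation and has fixed marginals. With $\iota=\log\frac{P(U,V)}{P(U)P(V)}$ this gives $(1-\rho)\partial_iI=\tilde\E\iota-I(U;V)$. By $\log x\le x-1$,
\begin{align*}
\tilde\E\iota-\tilde I(U;V\mid X)-\tilde\E\log(1+\rho rs)
&=\tilde\E\log\frac{P(U,V)(1+rX)(1+sX)}{\tilde P(U,V\mid X)(1+\rho rs)}\\
&\le\E\frac{1+rs}{1+\rho rs}-1 .
\end{align*}
Finally, $\mathsf H_{n-1}$ and $\Lambda(a,b)\ge0$ give $\tilde I(U;V\mid X)\le\lambda_1I_1+\lambda_2I_2+n\Gamma-\psi(\rho^2ab)$.
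\end{proof}

We expand these bounds in moments. For $j\in\{0,1\}$ let
\[
f_m^j=\E[r^mX^j\mid S],\quad g_m^j=\E[s^mY^j\mid T],\quad \chi_m^j=\Cov(f_m^j,g_m^j),\quad P_m=\E r^m\,\E s^m .
\]
Then $P_1=0$. Since $\E[r^m\mid X,S]=f_m^0+Xf_m^1$ and $\E[r^mX]=\E r^{m+1}$,
\begin{equation}\label{eq:mom}
\E(rs)^m=P_m+\chi_m^0+\rho(P_{m+1}+\chi_m^1),\qquad \tilde\E(rs)^m=P_m+\chi_m^0+P_{m+1}+\chi_m^1 .
\end{equation}
For a centre $y\in[0,1]$ and $q\in\{1,2\}$, put $e_q=\|r^2-y\|_q+\|t-r\|_q$. Then
\begin{equation}\label{eq:dev}
\|f_m^j-\text{const}\|_q\le2me_q,\qquad |\E r^m|\le me_1\quad(m\text{ odd}),
\end{equation}
with a constant that does not depend on $q$. Indeed, $|r^{2k}-y^k|\le k|r^2-y|$, $\E[r\mid S]=\E[r-t\mid S]$ and $f_m^1=f_{m+1}^0+\E[r^m(t-r)\mid S]$. The same argument applies if $S$ is replaced, in both $f_m^j$ and $t$, by a randomly erased copy of $S$.

In the Walsh basis, $\Cov(f(S),g(T))=\sum_{F\ne\varnothing}\rho^{|F|}\hat f(F)\hat g(F)$. The Bonami--Beckner inequality states that $\sum_F\bar\rho^{2|F|}\hat g(F)^2\le\|g\|_{1+\bar\rho^2}^2$ \cite[Chapter~9]{OD}. Combined with H\"older's inequality, it gives for $\rho\le\bar\rho<1$
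\begin{equation}\label{eq:hyp}
|\Cov(f,g)|\le\rho\|f\|_2\min\big\{\|g\|_2,\ \bar\rho^{-1}\|g\|_1^\gamma\|g\|_2^{1-\gamma}\big\},\qquad \gamma=\frac{1-\bar\rho^2}{1+\bar\rho^2}.
\end{equation}
Constants may first be subtracted from $f$ and $g$. By conditioning on $X^n$ and $Y^n$, \eqref{eq:hyp} also holds for functions $f(U)$ and $g(V)$.

\subsection{Proof of Proposition~\ref{pro:small}}\label{app:small}

We assume $\mathsf H_{n-1}$ and prove $G\le0$, using any one coordinate. Constants depend only on $\bar\rho$, and we may assume $\eps\le1$. For part~(b), take $\bar\rho=1/\sqrt3$, so that $\gamma=1/2$, and take $\rho_1=\eps$, where $\eps$ is a small absolute constant fixed in Case~3.

By~\eqref{eq:series} and~\eqref{eq:kappa}, we have $b_*\ge a_*$ and $a_*\ge1-\kappa(a_*)\ge\kappa(b_*)\ge1/(2\psi'(b_*))\ge1-b_*$. Together with~\eqref{eq:stat} and~\eqref{eq:series}, this yields
\begin{equation}\label{eq:size}
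b_*\ge\tfrac12,\qquad a_*\ge c\sqrt{l_2},\qquad \eta_*:=1-b_*\le Ce^{-c/\sqrt{l_2}} .
\end{equation}
Put $\eta=1-b$, so that $\E|Y-s|=\E(Y-s)^2=\eta$. Centre $e_q$ at $a_*$ and its counterpart $e_q'$ at $b_*$. Let
\[
\Sigma=\Pi+\E B(r^2,a_*),\qquad \Sigma'=\Pi'+\E B(s^2,b_*),\qquad A(x)=\psi(\rho^2b_*x)-\lambda_1\psi(x).
\]
The third bound of Lemma~\ref{lem:breg}, with $v=\rho^2b_*$, and~\eqref{eq:stat} give
\begin{equation}\label{eq:A}
A(x)\le A(a_*)-(1-\rho^2)\lambda_1B(x,a_*).
\end{equation}
Next, $\Sigma=\E B(t^2,a_*)+\psi'(a_*)\|t-r\|_2^2$. The first bound of Lemma~\ref{lem:breg} then shows $\Sigma\ge c\psi'(a_*)e_2^2$. Hence
\begin{equation}\label{eq:Sig}
e_2^2\le C\Sigma,\qquad \lambda_1\Sigma\ge c\rho^2e_2^2,\qquad\text{and likewise}\quad e_2'^2\le C\Sigma' .
\end{equation}

\medskip\noindent\emph{Case 1: $\eta\le l_2^{3/\gamma}$.} We have
\[
\Pi'=\E\int_s^{t'}\frac{t'-x}{1-x^2}\,dx\ge\E\frac{(t'-s)^2}{2(1-s^2+2|t'-s|)}
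\]
and $\E|t'-s|\le\eta$. The Cauchy--Schwarz inequality gives $\|t'-s\|_1^2\le6\eta\Pi'$. In the same way, the second bound of Lemma~\ref{lem:breg} gives $\|s^2-b_*\|_1^2\le12(\eta+\eta_*)\E B(s^2,b_*)$. Thus $e_1'^2\le Cl_2^{3/\gamma}\Sigma'$.

By~\eqref{eq:mom}, \eqref{eq:dev} and~\eqref{eq:hyp},
\[
\E\log(1+\rho rs)\le\sum_{m\ge2}\frac{(-\rho)^m}{m(m-1)}P_m+C\rho^2e_2(e_1')^\gamma(e_2')^{1-\gamma}.
\]
The odd terms of the sum total at most $C\rho^2e_1e_1'$. For the even terms, write
\[
P_{2j}=b_*^j\,\E r^{2j}+a_*^j\,\E s^{2j}-(a_*b_*)^j+\E[r^{2j}-a_*^j]\,\E[s^{2j}-b_*^j].
\]
They total at most $\E\psi(\rho^2b_*r^2)+\E\psi(\rho^2a_*s^2)-\psi(w_*)+C\rho^2e_1e_1'$. Insert this in~\eqref{eq:s1}, and use~\eqref{eq:A}, its analogue for $s$, and~\eqref{eq:Sig}. For small $l_2$ we obtain
\[
G\le-(1-\rho)\rho^2l_2(\Sigma+\Sigma')+C\rho^2l_2^{3/2}\sqrt{\Sigma\Sigma'}\le0 .
\]

\medskip\noindent\emph{A bound for the other cases.} Let
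\[
\delta=\|t-r\|_2,\qquad \sigma^2=\Var(r^2),\qquad \omega=\min\big\{\bar\rho^{-1}\eta^{(1+\gamma)/2},\sqrt{\eta b}\big\}.
\]
For $0\le\xi\le1/4$, the function $P(y|v)(1+\rho\xi r(y-s))$ is a probability distribution in $y$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$,
\[
I(U;Y\mid V)\ge\E\log\big(1+\rho\xi r(Y-s)\big)\ge\rho\xi\,\E[r(Y-s)]-\rho^2\xi^2\,\E[r^2(Y-s)^2].
\]
By~\eqref{eq:mom}, $\E[r(Y-s)]=\rho a\eta-\chi_1^0-\rho\chi_1^1$. The functions $g_1^0$ and $g_1^1-1$ are conditional expectations of $s-Y$ and $(s-Y)Y$. They have $L^1$ norm at most $\eta$ and $L^2$ norm at most $\sqrt\eta$, and their variances sum to at most $b-b^2$. Also $\|f_1^0\|_2\le\delta$ and $\|f_1^1-a\|_2\le\delta+\sigma$. So~\eqref{eq:hyp} gives $|\chi_1^0|\le\rho\omega\delta$ and $|\chi_1^1|\le\rho\omega(\delta+\sigma)$.

The variable $(Y-s)^2$ has mean $\eta$, $L^2$ norm at most $2\sqrt\eta$, and $L^2$ distance at most $3\sqrt b$ from $1$. Applying~\eqref{eq:hyp} to the pair $(U,(V,Y))$ gives $\E[r^2(Y-s)^2]\le a\eta+C\rho\sigma\omega$. Finally, $\psi(\rho^2r^2)\le\psi(\rho^2b_*r^2)+C\rho^2\eta_*r^2$. Hence~\eqref{eq:s2} becomes
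\begin{multline}\label{eq:master}
G\le\E A(r^2)-(1-\rho^2)\lambda_1\Pi-\lambda_2\psi(b)-\Gamma\\
+\rho^2\Big[C\eta_*a-\xi(1-\xi)\eta a+\xi\omega\big(\delta+C\rho(\delta+\sigma)\big)\Big].
\end{multline}

\medskip\noindent\emph{Case 2: $\eta>l_2^{3/\gamma}$ and $a_*\ge\eps\eta^\gamma$.} We have $\Gamma=A(a_*)-\lambda_2\psi(b_*)$ and $\log2-\psi(b)\le C\eta\log(e/\eta)$. Each of $\delta$, $\sigma$ and $|a-a_*|$ is at most $e_2$. So \eqref{eq:A}, \eqref{eq:Sig} and~\eqref{eq:master} give
\[
\rho^{-2}G\le-ce_2^2+C\xi\eta^{(1+\gamma)/2}e_2-\tfrac34\xi\eta a_*+C\eta_*+Cl_2\eta\log(1/l_2).
\]
The first two terms sum to at most $C\xi^2\eta^{1+\gamma}\le C\xi^2\eta a_*/\eps$. Choosing $\xi$ as a small multiple of $\eps$ and using~\eqref{eq:size}, we get
\[
\rho^{-2}G\le\eta\big(-c\eps\sqrt{l_2}+Cl_2^{-3/\gamma}e^{-c/\sqrt{l_2}}+Cl_2\log(1/l_2)\big).
\]
This is negative for $l_2\le l_0(\bar\rho,\eps)$. Cases~1 and~2 prove part~(a).

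\medskip\noindent\emph{Case 3 (part (b) only): $\eta>l_2^6$ and $a_*<\eps\sqrt\eta$.} Here $o(1)$ denotes quantities that tend to $0$ with $\eps$, uniformly in everything else. Recall that $\rho\le\eps$. By~\eqref{eq:size} and~\eqref{eq:stat}, $l_2=o(1)$, $\eta_*=o(a_*\sqrt\eta)$ and $l_1=1+o(1)$.

Thus $A''\le-(\lambda_1-\rho^4)\psi''\le-(1-o(1))\rho^2/6$ on $[0,1)$, and $A''=-(1+o(1))\rho^2/6$ on $[0,a_*]$. Since $A(0)=A'(a_*)=0$,
\[
A'(0)=(1+o(1))\rho^2a_*/6,\qquad A(a_*)=(1+o(1))\rho^2a_*^2/12 .
\]
In~\eqref{eq:master}, use $\E A(r^2)\le A(a)-(1-o(1))\rho^2\sigma^2/12$ and $\Pi\ge\delta^2/2$, and maximize over $\delta$ and $\sigma$. Use also $\lambda_2\psi(b)+\Gamma\ge A(a_*)\psi(b)/\log2$, which follows from $\Gamma\ge0$ and $\lambda_2\log2+\Gamma\ge A(a_*)$. For $\xi=o(1)$ with $\xi\ge a_*/(6\sqrt\eta)$, the result is
\begin{equation}\label{eq:c3}
\rho^{-2}G\le\rho^{-2}A(a)-(1-o(1))\xi\eta a+(1+o(1))\frac{\xi^2\omega^2}2-\frac{A(a_*)\psi(b)}{\rho^2\log2}.
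\end{equation}

If $\eta\ge1/4$, take $\xi=1.01a_*/(6\eta)$. Since $A(a)\le A'(0)a$, the first two terms have a non-positive sum. Since $\omega^2\le\eta b$ and $\psi(b)\ge b/2$, the other two total at most
\[
a_*^2b\Big(\frac{1.01^2}{18}-\frac1{24\log2}+o(1)\Big)\le0 .
\]

If $\eta<1/4$, take $\xi=a_*/(6\sqrt\eta)$. Here $(1-\sqrt b)/2\le0.27\eta$, and $h_2(x)\le x\log(e/x)$ gives $\log2-\psi(b)\le\sqrt\eta/2$. Use $\omega^2\le3\eta^{3/2}$ and $A(a)\le A(a_*)-(1-o(1))\rho^2(a-a_*)^2/12$, and maximize over $a$. Then~\eqref{eq:c3} gives
\[
\rho^{-2}G\le\frac{a_*^2\sqrt\eta}{12}\Big(-2+\sqrt\eta+\frac12+\frac1{2\log2}+o(1)\Big)<0 .
\]
We fix $\eps$ so that these last two conclusions hold, and then choose $l_0$ as Cases~1 and~2 require. \qed

\subsection{Proof of Lemma~\ref{lem:matrix}}\label{app:matrix}

The residual $X^n-\E[X^n\mid U]$ has covariance matrix $H=\mathrm{Id}-K\preceq\mathrm{Id}$. We may assume that $H$ is invertible, by erasing $U$ with a small probability and passing to the limit. Let $d_i$ be the mean square error of the best linear prediction of the $i$th residual from the earlier ones. The earlier residuals are functions of $(U,X^{i-1})$, so $\E\Var(X_i\mid U,X^{i-1})\le d_i$. The chain rule and the convexity of $\psi$ give $I(U;X^n)\ge\sum_i\psi(1-d_i)$.

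The $d_i$ are the squared eigenvalues of the Cholesky factor of $H$, whose squared singular values are the eigenvalues $h_i$ of $H$. By Weyl's theorem~\cite{Weyl}, $(\log d_i)$ is majorized by $(\log h_i)$. For $F(x)=-\psi(1-x)-x/3$ we have
\[
xF'(x)=\frac12-\sum_{j\ge1}\frac{(1-x)^j}{4j^2-1}-\frac x3 ,
\]
which is non-decreasing on $(0,1]$. Hence $F(e^y)$ is convex and $\sum F(d_i)\le\sum F(h_i)$. In other words,
\[
\sum_i\psi(1-d_i)\ge\tr\psi(K)+\frac13\sum_i(H_{ii}-d_i).
\]
Finally, $H_{ii}-d_i=H_{i,<i}(H_{<i,<i})^{-1}H_{<i,i}\ge\sum_{j<i}K_{ij}^2$, because $H\preceq\mathrm{Id}$. \qed

\subsection{Proof of Theorem~\ref{thm:weak}}\label{app:weak}

Fix $l_0$ and $\rho_1$ from Proposition~\ref{pro:small}(b). Constants are absolute, and $\rho_0\le\min\{\rho_1,1/2\}$ is small. We prove $\mathsf H_n(\rho,\lambda)$ for all $\rho\le\rho_0$ and all $\lambda$ by induction on $n$. Suppose that this holds for $n-1$ and fails for some $n$-letter pair.

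\medskip\noindent\emph{Step 1: an extremal pair.} The function $M_\rho$ is concave, lies between $0$ and $\min\{R_1,R_2\}$, and is uniformly Lipschitz in $\rho\le\rho_0$. It is therefore jointly continuous. Maximize
\[
I(U;V)-nM_\rho(I_1/n,I_2/n)-\eps\rho
\]
over $\rho\in[0,\rho_0]$ and over all channels with the alphabets of the offending pair. For small $\eps>0$ the maximum is positive, so a maximizer has $\rho,I_1,I_2>0$. Fix one. Write $M=M_\rho(I_1/n,I_2/n)$ and $I'=\sum_i\partial_iI$, and let $\lambda$ be supporting at these rates. Then $G>0$.

It follows that $\lambda_1,\lambda_2>0$, that a contact point exists, and, by Proposition~\ref{pro:small}(b) and symmetry, that $l_1,l_2>l_0$. By~\eqref{eq:stat}, $(a_*,b_*)\in[c,1-c]^2$.

Compare $\rho$ with values $\rho'\uparrow\rho$, and take a weak limit point $\nu$ of measures that are optimal in~\eqref{eq:M} at $\rho'$. Then $\nu$ is optimal at $\rho$, and maximality gives
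\begin{equation}\label{eq:D}
D:=\rho I'-n\int\theta(\rho^2ab)\,d\nu\ge\eps\rho>0 .
\end{equation}

Let $a_i,b_i$ be the values of $\E r^2,\E s^2$ at coordinate $i$. Precede the first channel by a memoryless symmetric channel of correlation $v<1$. In $I(U;V)$ this replaces $\rho$ by $v\rho$. If $\hat X^n$ denotes the output of that channel on $X^n$, the rate $I_1$ falls by
\[
I(U;X^n\mid\hat X^n)\ge\sum_iI(U;X_i\mid\hat X_i)\ge\sum_i[\psi(a_i)-\psi(v^2a_i)].
\]
Our pair maximizes $G$ among channels with its alphabets, since $\lambda$ is supporting. Letting $v\uparrow1$ gives
\begin{equation}\label{eq:EL}
\lambda_1\sum_i\theta(a_i)\le\rho I' .
\end{equation}

\medskip\noindent\emph{Step 2: an upper bound on $I'$.} Let $K,K'$ be the covariance matrices of $\E[X^n\mid U]$ and $\E[Y^n\mid V]$. Their diagonals are $(a_i)$ and $(b_i)$. Put $\Delta=I_1-\sum\psi(a_i)$ and $\Delta'=I_2-\sum\psi(b_i)$. We claim that
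\begin{equation}\label{eq:der}
\rho I'\le\sum_i\theta(\rho^2a_ib_i)+\rho^2\sum_{i\ne j}K_{ij}K_{ij}'+C\rho^3(\Delta+\Delta').
\end{equation}

For coordinate $i$, let $S_\tau$ reveal each other coordinate of $X^n$ independently with probability $\tau$. The chain rule in a random order gives
\[
\Delta=\sum_i\Big[\int_0^1I(X_i;S_\tau\mid U)\,d\tau+\E\psi(r_i^2)-\psi(a_i)\Big].
\]
Let $\epsilon_i$ be the quantity $e_2$ centred at $a_i$, with $S_{1/2}$ in place of $S$. The integrand increases with $\tau$, and $\psi''\ge1/6$. By Pinsker's inequality, $\sum\epsilon_i^2\le C\Delta$. Likewise $\sum\epsilon_i'^2\le C\Delta'$.

We have $\Var\E[f(S)\mid S_{1/2}]=\sum_{F\ne\varnothing}2^{-|F|}\hat f(F)^2$, and the level-one coefficients of $f_1^0$ are the $K_{ij}$, $j\ne i$. So~\eqref{eq:dev} gives
\[
|\chi_m^0|+|\chi_m^1|\le C\rho m^2\epsilon_i\epsilon_i',\qquad \Big|\chi_1^0-\rho\sum_{j\ne i}K_{ij}K_{ij}'\Big|\le C\rho^2\epsilon_i\epsilon_i' .
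\]
Expanding by~\eqref{eq:mom}, the first two terms on the right of~\eqref{eq:s3} sum to
\[
\sum_{m\ge2}(-\rho)^{m-1}\Big(\frac\rho m-\frac1{m-1}\Big)P_m+\chi_1^0+O(\rho^2\epsilon_i\epsilon_i').
\]
For odd $m$ we have $|P_m|\le m^2\epsilon_i\epsilon_i'$. For $m=2j$ we have $|P_m-(a_ib_i)^j|\le j^2(\epsilon_i^2+\epsilon_i'^2)$. Up to $O(\rho^2(\epsilon_i^2+\epsilon_i'^2))$, the series therefore equals
\[
\psi(\rho^2a_ib_i)+\frac{1-\rho}\rho\,\theta(\rho^2a_ib_i).
\]
Since $G>0$, multiplying~\eqref{eq:s3} by $\rho/(1-\rho)$ and summing over $i$ proves~\eqref{eq:der}.

\medskip\noindent\emph{Step 3: the spectral bound.} Put
\[
\Phi=\sum_i\psi(\rho^2a_ib_i)+\frac{\rho^2}2\sum_{i\ne j}K_{ij}K_{ij}',\qquad \Omega=nM-\Phi .
\]
Let $k_i,k_i'\in[0,1]$ be the eigenvalues of $K,K'$ in decreasing order. Then $\tr KK'\le\sum k_ik_i'$. The diagonal of a symmetric matrix is a doubly stochastic image of its spectrum. Convexity and rearrangement thus give $\sum(a_ib_i)^j\le\sum(k_ik_i')^j$ for $j\ge2$. Using $\Lambda\ge0$, we obtain
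\[
\Phi\le\sum_i\psi(\rho^2k_ik_i')\le\lambda_1\tr\psi(K)+\lambda_2\tr\psi(K')+n\Gamma .
\]
Since $nM=\lambda_1I_1+\lambda_2I_2+n\Gamma$, Lemma~\ref{lem:matrix} gives $\Omega\ge c\rho^2(\off K+\off K')$. By the definitions,
\[
\Omega=\lambda_1\Delta+\lambda_2\Delta'+\sum_i\Lambda(a_i,b_i)-\frac{\rho^2}2\sum_{i\ne j}K_{ij}K_{ij}' .
\]
These two facts imply
\begin{equation}\label{eq:Om}
\rho^2(\Delta+\Delta')+\sum_i\Lambda(a_i,b_i)\le C\Omega .
\end{equation}

\medskip\noindent\emph{Step 4: growth of $\Lambda$.} We claim that
\begin{equation}\label{eq:grow}
\Lambda(a,b)\ge c\rho^2(a+b)\big[(a-a_*)^2+(b-b_*)^2\big].
\end{equation}
By continuity we may take $a,b>0$. Write $\kappa_0,\kappa_1,\kappa_2$ for $\kappa(w_*),\kappa(a_*),\kappa(b_*)$, and put $x=\log(a/a_*)$, $y=\log(b/b_*)$ and $\zeta(x)=\min\{x^2,|x|\}$.

The second derivative of $\log\psi(w)$ with respect to $\log w$ is the variance of $j$ under weights proportional to $\psi_jw^j$. It is positive and continuous on $(0,1)$, and at most $Cw$ for $w\le1/2$. Hence
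\[
\log\frac{\psi(a)}{\psi(a_*)}\ge\frac x{\kappa_1}+c\zeta(x),\qquad \log\frac{\psi(\rho^2ab)}{\psi(w_*)}\le\frac{x+y}{\kappa_0}+C\rho^2\zeta(x+y),
\]
and the first bound has an analogue for $b$. For small $\rho$ it follows that
\begin{align*}
e^{c(\zeta(x)+\zeta(y))}\psi(\rho^2ab)&\le\psi(w_*)\Big(\frac{\psi(a)}{\psi(a_*)}\Big)^{\kappa_1/\kappa_0}\Big(\frac{\psi(b)}{\psi(b_*)}\Big)^{\kappa_2/\kappa_0}\\
&\le\lambda_1\psi(a)+\lambda_2\psi(b)+\Gamma .
\end{align*}
The last step uses~\eqref{eq:kappa} and the weighted AM--GM inequality, with third weight $1-(\kappa_1+\kappa_2)/\kappa_0\ge0$. The right side is at least $c\rho^2(a+b)$, and $|a-a_*|\le\min\{1,|x|\}$, with the same bound for $b$. This proves~\eqref{eq:grow}. In particular, $\nu$ is carried by $(a_*,b_*)$ and, if $\Gamma=0$, possibly the origin.

\medskip\noindent\emph{Step 5: conclusion.} Let $q(w)=\theta(w)-2\psi(w)=\sum_{j\ge2}2(j-1)\psi_jw^j$, and put
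\[
d=(\kappa_1+\kappa_2)w_*q'(w_*)-q(w_*),\qquad h=\kappa_1a_*\theta'(a_*)-\theta(a_*).
\]
The Cauchy--Schwarz inequality for the weights $\psi_ja_*^j$ shows $h>0$, so $h\ge c$ by compactness. Let $\beta=\max\{d,0\}/h$ and $\alpha_0=\max\{-d,0\}$. Choose $\alpha_1,\alpha_2$ so that
\[
N(a,b)=q(\rho^2ab)-\alpha_0-\alpha_1\psi(a)-\alpha_2\psi(b)-\beta\theta(a)
\]
has zero gradient at $(a_*,b_*)$. All four coefficients are $O(\rho^4)$, and $N(a_*,b_*)=-d+\beta h-\alpha_0=0$. If $\alpha_0>0$, then $wq'(w)\ge2q(w)$ forces $\kappa_1+\kappa_2<1/2<\kappa_0$, so $\Gamma>0$. In either case $\int N\,d\nu=0$.

Since $\alpha_0,\beta\ge0$, we have $N\le C\rho^4(a+b)$ everywhere. With Taylor's theorem near $(a_*,b_*)$ and~\eqref{eq:grow}, this gives $N\le C\rho^2\Lambda$. The measure $\nu$ meets both rate constraints with equality, so
\begin{multline*}
\sum_iq(\rho^2a_ib_i)-n\int q(\rho^2ab)\,d\nu\\
\le C\rho^2\sum_i\Lambda(a_i,b_i)+C\rho^4(\Delta+\Delta')+\beta\Big[\sum_i\theta(a_i)-n\int\theta(a)\,d\nu\Big].
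\end{multline*}
By~\eqref{eq:EL} and~\eqref{eq:kappa}, the last bracket is at most $D/\lambda_1$. Now write $\theta=2\psi+q$ in~\eqref{eq:D} and~\eqref{eq:der}, and use~\eqref{eq:Om}. We obtain
\[
D\le-(2-C\rho)\Omega+C\rho^2D .
\]
Since $\Omega\ge0$ and $D>0$, this is impossible when $\rho_0$ is small enough. The choice of $\rho_0$ does not depend on $n$, so the induction is complete. \qed

\begin{thebibliography}{99}\small
\bibitem{AC} R.~Ahlswede and I.~Csisz\'ar, Hypothesis testing with communication constraints, \emph{IEEE Trans. Inf. Theory} 32 (1986), 533--542.
\bibitem{DOS} M.~Dikshtein, O.~Ordentlich and S.~Shamai, The double-sided information bottleneck function, \emph{Entropy} 24 (2022), 1321.
\bibitem{Gal} R.~G. Gallager, \emph{Information Theory and Reliable Communication}, Wiley, 1968.
\bibitem{Han} T.~S. Han, Hypothesis testing with multiterminal data compression, \emph{IEEE Trans. Inf. Theory} 33 (1987), 759--772.
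\bibitem{HLL} M.~Huang, Y.~Liu and Y.~Liu, Sub-optimality of Marton's inner bound for the two-receiver broadcast channel, arXiv:2608.19869.
\bibitem{KORW} G.~Kindler, R.~O'Donnell, A.~Rao and A.~Wigderson, Spherical cubes and rounding in high dimensions, \emph{Proc. FOCS}, 2008.
\bibitem{OD} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.
\bibitem{P26} G.~Pichler, Three conjectures on binary channels for the doubly symmetric binary source, arXiv:2609.27991.
\bibitem{PPM} G.~Pichler, P.~Piantanida and G.~Matz, Distributed information-theoretic clustering, \emph{Inf. Inference} 11 (2022); arXiv:1602.04605.
\bibitem{Raz} R.~Raz, A counterexample to strong parallel repetition, \emph{SIAM J. Comput.} 40 (2011), 771--777.
\bibitem{SP} F.~Shirani and S.~S. Pradhan, On the sub-optimality of single-letter coding over networks, arXiv:1705.00410.
\bibitem{WA} A.~B. Wagner and V.~Anantharam, An improved outer bound for multiterminal source coding, \emph{IEEE Trans. Inf. Theory} 54 (2008), 1919--1937.
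\bibitem{WKA} A.~B. Wagner, B.~G. Kelly and Y.~Altu\u{g}, Distributed rate-distortion with common components, \emph{IEEE Trans. Inf. Theory} 57 (2011), 4035--4057.
\bibitem{WO} M.~B. Westover and J.~A. O'Sullivan, Achievable rates for pattern recognition, \emph{IEEE Trans. Inf. Theory} 54 (2008), 299--320.
\bibitem{Weyl} H.~Weyl, Inequalities between the two kinds of eigenvalues of a linear transformation, \emph{Proc. Natl. Acad. Sci. USA} 35 (1949), 408--411.
\bibitem{WZ} A.~D. Wyner and J.~Ziv, A theorem on the entropy of certain binary sequences and applications: Part~I, \emph{IEEE Trans. Inf. Theory} 19 (1973), 769--772.
\end{thebibliography}

\end{document}
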